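\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}{\hfill$\Box$}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\newtheorem{notn}{Notation}
\theoremstyle{remark}
\newtheorem{exm}{Example}

\begin{document}

\title[Multilevel Dyson Brownian motion]{Multilevel Dyson Brownian motion for all $\beta>0$}
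\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dyson Brownian motion, Gelfand--Tsetlin cone, intertwining, Jack polynomials, pathwise uniqueness, push-block dynamics}
\subjclass[2020]{60J60, 60H10, 60B20, 60F17}

\begin{abstract}
For every $\beta>0$ we construct the diffusion on the Gelfand--Tsetlin cone that couples the $\beta$-Dyson Brownian motions of different dimensions along their intertwining. It was previously known only for $\beta\ge2$. For $\beta<2$, which includes the orthogonal case, consecutive levels attract each other with a non-integrable force, and the process is not a semimartingale. We prove that it is nevertheless the pathwise unique strong solution of a simple stochastic equation, from every point of the closed cone. We determine exactly which multiple collisions occur. We also show that the process is the diffusive limit of a general class of push-block dynamics, including the Jack dynamics of Gorin and Shkolnikov, from arbitrary initial data.
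\end{abstract}

\maketitle

\section{Introduction}

Fix $\theta=\beta/2>0$ and $N\ge2$, and put $d=N(N+1)/2$. We write $\cW_k=\{y_1\le\dots\le y_k\}$ for the Weyl chamber and $V(y)=\prod_{i<j}(y_j-y_i)$. The state space and the link studied in this paper are the following.

\begin{defn}\label{def:link}
The \emph{Gelfand--Tsetlin cone} is
\[
K=\big\{x=(x^k_i)_{1\le i\le k\le N}\in\rr^d:\ x^k_i\le x^{k-1}_i\le x^k_{i+1}\big\}.
\]
An index $p=(k,i)$ is a \emph{particle}, and $x^k\in\cW_k$ is the $k$-th \emph{level}. The \emph{Dixon--Anderson kernel} sends $y\in\cW_k$ to the law of the ordered roots of $\sum_i a_i\prod_{j\ne i}(z-y_j)$, where $(a_i)$ is Dirichlet$(\theta,\dots,\theta)$. For $y\in\cW_N$, the \emph{link} $L(y,\cdot)$ is the law on $K$ obtained by setting $x^N=y$ and sampling $x^{N-1},\dots,x^1$ successively from these kernels. Laws of the form $\mu L$ are called \emph{Gibbs}.
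\end{defn}

The link is weakly continuous in $y$. For distinct $y_i$ the Dixon--Anderson kernel has the density
\begin{equation}\label{eq:DA}
\Lambda_k(y,x)=\frac{\Gamma(k\theta)}{\Gamma(\theta)^k}\,V(x)\,V(y)^{1-2\theta}\prod_{i,j}|y_i-x_j|^{\theta-1}
\end{equation}
on the set of $x$ interlacing with $y$ (see \cite[Section 4.2]{Fo}). Let $(Q_t)$ be the semigroup of the $N$-dimensional $\beta$-Dyson Brownian motion \cite{CL}, whose generator is
\[
\cB_N=\frac12\Delta+\theta\sum_{i\ne j}\frac1{y_i-y_j}\,\partial_{y_i}.
\]
The kernels \eqref{eq:DA} intertwine the Dyson semigroups of consecutive dimensions for all $\beta>0$ \cite{RS}. Budway, Pal and Shkolnikov \cite{BPS} give a general recipe for turning an intertwining of diffusions into a coupling: the lower process runs autonomously, and the logarithmic gradient of the link is added to the drift of the upper one. Applied level by level, the recipe produces the formal equation
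\begin{equation}\label{eq:SDE}
\dd X_p=\dd B_p+b_p(X)\,\dd t,\qquad
b^k_i(x)=\sum_{j=1}^{k-1}\frac{\theta-1}{x^k_i-x^{k-1}_j}-\sum_{j\ne i}\frac{\theta-1}{x^k_i-x^k_j}.
\end{equation}

The theorems of \cite{BPS} assume that the equation for the coupling is well-posed and defines a Feller process. In the present case, which is the central example from random matrix theory, two questions have been open since \cite{GS2} and \cite{RS}. (a) Is there a process behind \eqref{eq:SDE} when $\beta<2$, and in what sense is it unique? (b) Do the discrete couplings built from Jack polynomials converge to it for every $\beta$?

The difficulty is at the boundary. Near a facet of $K$, the distance between the two particles concerned behaves like a Bessel process of dimension $\theta$. For $\theta<1$ the drift points out of $K$ and its time integral diverges. The process also visits faces of higher codimension, so it cannot be assembled from one-dimensional pieces.

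We use a notion of solution that is the same for all $\theta$ and involves neither local times nor principal values. For $p=(k,i)$ let $g_p(x)$ be the distance from $x^k_i$ to the set $\{x^{k-1}_j\}$, with $g_p=\infty$ if $k=1$. Call $p$ \emph{free} at $x$ if $g_p(x)>0$. By interlacing, $b_p$ is smooth wherever $p$ is free.

\begin{defn}\label{def:sol}
A \emph{solution} is a continuous adapted $K$-valued process $X$, together with a standard Brownian motion $B$ in $\rr^d$ for the same filtration, such that almost surely:
\begin{enumerate}[(i)]
\item $X_p(t)-X_p(s)=B_p(t)-B_p(s)+\int_s^tb_p(X(u))\,\dd u$ whenever $p$ is free throughout $[s,t]$;
\item the set $\{t:X(t)\in\partial K\}$ has Lebesgue measure zero.
\end{enumerate}
\end{defn}

Our first two theorems answer question (a).

\begin{thm}\label{thm:main}
For every $\theta>0$ and every $x\in K$ there is a strong solution started at $x$, and pathwise uniqueness holds. The solutions form a Feller process on $K$.
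\end{thm}

We call this process the \emph{multilevel Dyson Brownian motion} and write $(P_t)$ for its semigroup.

\begin{thm}\label{thm:intertwine}
For every $\theta>0$ and $t\ge0$ we have $Q_tL=LP_t$. For each $k$, the first $k$ levels are Markovian in the filtration of $X$. If $X(0)$ has a Gibbs law, then every level $X^k$ is a $k$-dimensional $\beta$-Dyson Brownian motion in its own filtration, and the conditional law of $X(t)$ given $(X^N(s),\,s\le t)$ is $L(X^N(t),\cdot)$.
\end{thm}

Thus $X$ is an intertwining of its top level with its lower levels in the sense of \cite[Definition 2]{BPS}. If $X(0)=0$, then $X(t)$ is the Hermite $\beta$ corners process. Its density is proportional to $e^{-|x^N|^2/2t}\,w(x)$, where
\begin{equation}\label{eq:w}
w(x)=\prod_{i<j}(x^N_j-x^N_i)\ \prod_{k=1}^{N-1}\bigg(\prod_{i<j}(x^k_j-x^k_i)^{2-2\theta}\prod_{i,j}|x^{k+1}_i-x^k_j|^{\theta-1}\bigg).
\end{equation}

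As an illustration take $N=2$ and $\beta=1$. Then $X^1_1$ is a Brownian motion, and each of $X^2_1,X^2_2$ is pulled towards it with force $\frac12|X^2_i-X^1_1|^{-1}$. The pull is too strong to be integrated in time. Still, the pair $(X^2_1,X^2_2)$ is a functional of the three driving Brownian motions. When the system starts at $0$, this pair has the law of the eigenvalue process of a $2\times2$ real symmetric Brownian motion.

The next theorem describes the collisions. Faces of $K$ are always taken relatively open. For a face $F\subset\partial K$, let $\fd_F$ be its codimension plus the sum of the exponents of those linear factors in \eqref{eq:w} that vanish on $F$.

\begin{thm}\label{thm:paths}
Let $X$ start from any point of $K$.
\begin{enumerate}[(i)]
\item $X$ visits a face $F\subset\partial K$ at some positive time with positive probability if and only if $\fd_F<2$.
\item If $\theta>1$, then \eqref{eq:SDE} holds in the usual sense on $(0,\infty)$. If $\theta=1$, it holds there with local time terms that reflect each particle off the level below. If $\theta<1$, then $X^2_2$ is not a semimartingale.
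\end{enumerate}
\end{thm}

For example, the face on which $x^1_1=x^2_2=\dots=x^n_n$, with no other contacts, has $\fd_F=(n-1)\theta$. For $\beta=1$ it is visited exactly when $n\le4$, and arbitrarily large clusters form as $\beta\downarrow0$.

We turn to question (b). A \emph{push-block chain} is a continuous time Markov chain $\lambda$ on $K\cap\mathbb Z^d$ of the following kind. The particle $p=(k,i)$ is blocked if $i<k$ and $\lambda^k_i=\lambda^{k-1}_i$. Otherwise it jumps one step to the right at a rate $u_p(\lambda)$. It carries along those of the particles $(k+1,i+1),(k+2,i+2),\dots$ that share its position.

\begin{asmp}\label{asmp}
The rates of unblocked particles are bounded above and bounded away from zero. Moreover, $u^1_1=1$, and $u_p(\lambda)=1+b_p(\lambda)+o(1/g_p(\lambda))$ uniformly as $g_p(\lambda)\to\infty$.
\end{asmp}

\begin{thm}\label{thm:limit}
Let $\theta>0$, and let $\lambda_n$ be copies of a push-block chain satisfying Assumption \ref{asmp}. Suppose that $R_n\to\infty$ and that the deterministic initial states satisfy $\lambda_n(0)/R_n\to x$. Then, with $\one=(1,\dots,1)$, the processes
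\[
R_n^{-1}\big(\lambda_n(R_n^2t)-R_n^2t\,\one\big),\qquad t\ge0,
\]
converge in law to the multilevel Dyson Brownian motion started at $x$.
\end{thm}

The Jack dynamics of \cite{GS2} satisfy Assumption \ref{asmp} for every $\theta>0$ (Example \ref{ex:Jack}). The theorem needs no algebraic structure, and the limit does not depend on the rates at short distances.

\medskip

Here is the plan of the paper.
\begin{enumerate}[(i)]
\item The subsection below discusses earlier work and the sources of the methods.
\item Section \ref{sec:weak} proves existence and uniqueness in law, and Theorem \ref{thm:intertwine}.
\item Section \ref{sec:paths} proves Theorem \ref{thm:paths} and pathwise uniqueness.
\item Section \ref{sec:discrete} proves Theorem \ref{thm:limit} and treats the Jack dynamics.
\item Two appendices contain the hyperbolic equation for the link and a convexity lemma.
\end{enumerate}

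\subsection{A short review of earlier work.}
Couplings that realize an intertwining were constructed for Markov chains by Diaconis and Fill \cite{DF}, following the criterion of Rogers and Pitman \cite{RP} for a function of a Markov process to be Markov. The counterpart for diffusions, and its relation to hyperbolic equations, is the subject of \cite{BPS}.

The process of Theorem \ref{thm:main} with $\beta=2$ is due to Warren \cite{Wa}. Related reflected systems are studied in \cite{AOW} and \cite{Su}. Convergence of discrete dynamics to Warren's process was proved in \cite{GS1} by means of a Skorokhod map.

Gorin and Shkolnikov \cite{GS2} introduced the Jack dynamics and the equation \eqref{eq:SDE}. They proved tightness for all $\theta>0$, weak well-posedness from interior points for $\theta>1$, and convergence for $\theta\ge2$. They predicted three further statements: the limit points solve \eqref{eq:SDE} for all $\theta>1$; their levels are Dyson Brownian motions for all $\theta>0$; and they are not semimartingales for $\theta<1$. These predictions are confirmed by the theorems above. Ramanan and Shkolnikov \cite{RS} proved the intertwining of the semigroups for all $\beta$, and singled out the construction of the coupling for $\beta<2$ as a challenging problem \cite[Remark 1.3]{RS}. The closest work is that of Budway and Shkolnikov \cite{BS}. For $\theta>1$ and Gibbs initial laws, they construct a weak solution and prove that it is unique in law among those with the prescribed marginals. We borrow from them the idea of obtaining a first solution from a superposition principle.

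Our proof of uniqueness in law combines an induction over faces with the Krein--Rutman theorem. This scheme is due to Bass and Pardoux \cite{BP}. It was developed for reflected Brownian motions by Kwon and Williams \cite{KW}, Taylor and Williams \cite{TW}, and Dai and Williams \cite{DW}. The exponent $\alpha_F$ below, and its critical value $2$, are analogous to those of Varadhan and Williams \cite{VW} for a planar wedge. L\'epingle \cite{Le} studies oblique Bessel-type repulsion in the quadrant. In our setting the semimartingale estimates of \cite{TW,DW} are not available. We replace them by test functions that ignore particles in contact, and we use the intertwining to compute the exponents.

Pathwise uniqueness is a separate matter, since it can fail even for obliquely reflected Brownian motion in a quadrant \cite{BB}. For $\theta\le1$ we prove that any two solutions lie below a third, and then use uniqueness in law. The latter step is familiar in one dimension (see, e.g., \cite{LG}). Approximations of Bessel processes by small jumps off the boundary appear, for instance, in \cite{Sh}.

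\section{Proofs of weak well-posedness and of the intertwining}\label{sec:weak}

\begin{notn}
The \emph{gaps} of $x$ are the numbers $x^{k-1}_i-x^k_i$ and $x^k_{i+1}-x^{k-1}_i$. A face is determined by the gaps that vanish on it. We write $F\le G$ if $F\subset\overline G$. The smallest face is $F_0=\rr\one$, and the largest is the interior $K^\circ$. Let $T_F$ be the subspace defined by the vanishing of the gaps that vanish on $F$. The letters $c,C$ denote positive constants that may change from line to line.
\end{notn}

A vector in $T_F$ is determined by its coordinates at the particles that are free on $F$, and these coordinates can be prescribed arbitrarily. Indeed, going up level by level, a particle that is not free must copy the value of the lower neighbor that it touches. If it touches both lower neighbors, then these two touch the particle between them one level further down, so their values agree. Let $\pi_Fx$ be the vector in $T_F$ that agrees with $x$ at the particles free on $F$, and put
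\[
q_Fx=x-\pi_Fx,\qquad r_F(x)=|q_Fx|.
\]

We attach to $F$ a local model, the \emph{$F$-system}. Its state space $K_F$ is the set where the gaps vanishing on $F$ are nonnegative. Only these gaps are counted in the definition of $g_p$ and of a free particle. The drift $b^F$ consists of those terms of $b$ whose denominators vanish on $F$. Each such denominator in $b_p$ is, up to sign, a sum of gaps vanishing on $F$, one of which lies between $p$ and the level below. Hence $b^F_p$ is smooth where $p$ is free.

Solutions of the $F$-system, possibly up to a stopping time, are defined as in Definition \ref{def:sol}. The $F_0$-system is the original one. The following facts are immediate.

\begin{enumerate}
\item[(S1)] The $F$-system is invariant under Brownian scaling and under translations by $T_F$. For every solution, $\pi_FX-\pi_FB$ is constant.
\item[(S2)] Each $z\in K_F$ has a \emph{type} $G\ge F$: the face whose vanishing gaps are those that vanish both on $F$ and at $z$. Near $z$, the $F$-system and the $G$-system have the same state space and the same free particles, and $b^F-b^G$ is bounded.
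\item[(S3)] Solutions are stable under conditioning and shifting at stopping times, and under concatenation.
\end{enumerate}

Let $\cD_F$ be the algebra of those $f\in C_c^\infty(\rr^d)$ which, on a neighborhood in $K_F$ of each $z\in K_F$, agree with a smooth function of the particles that are free at $z$. For such $f$, the function $\cA^Ff=\frac12\Delta f+b^F\cdot\nabla f$ extends continuously to $K_F$. We drop the index when $F=F_0$. A finite covering of the support gives the following uniform version of the definition.

\begin{enumerate}
\item[(S4)] For $f\in\cD_F$ there is $\eta_f>0$ with this property. On each ball of radius $\eta_f$ in $K_F$, the function $f$ agrees with one of finitely many smooth functions, and that function involves only particles with $g_p\ge\eta_f$ throughout the ball.
\end{enumerate}

\begin{lemma}\label{lem:bump}
For every $z\in K_F$ and every neighborhood $U$ of $z$ there is $f\in\cD_F$, supported in $U$, with $0\le f\le1$ and $f=1$ near $z$.
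\end{lemma}

\pf{Proof} We argue by induction on the codimension of the type $G$ of $z$, for all $F\le G$ at once. The case $G=K^\circ$ is trivial. Otherwise, the nonzero points of $q_GK_G\subset K_G$ have types larger than $G$. Adding finitely many functions given by the induction hypothesis, we find $\psi\in\cD_G$ that vanishes near $0$ and is at least $1$ on $\{x\in q_GK_G:1\le|x|\le3\}$.

Take smooth $[0,1]$-valued functions $h$ on $\rr$ and $\chi$ on $\rr^d$ such that $h(0)=1$, $h=0$ on $[1,\infty)$, $\chi=1$ on $\{|x|\le2\}$, and $\chi=0$ on $\{|x|\ge3\}$. Set $\phi(x)=h(\psi(q_Gx))\,\chi(q_Gx)$. On $K_G$ this equals $h(\psi(q_Gx))$ where $r_G\le2$, and it vanishes where $r_G\ge1$. The points $x$ and $q_Gx$ have the same free particles, and $\pi_Gx$ involves only particles that are free everywhere in $K_G$. So $\phi$ is locally a function of the free particles. For small $\eps$ we may take $f(x)=\phi(x/\eps)\,\chi(\pi_G(x-z)/\eps)$. \ep

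\medskip

By It\^o's formula, every solution of the $F$-system solves the martingale problem for $(\cA^F,\cD_F)$. Applying this to the function of Lemma \ref{lem:bump}, we find a neighborhood $U'$ of $z$ such that every solution started in $U'$ satisfies
\begin{equation}\label{eq:exit}
\pp(X\text{ leaves }U\text{ by time }t)\le Ct.
\end{equation}
For $z=0$ and $U$ the unit ball, the dilates $f_R=f(\cdot/R)$ belong to $\cD_F$ and satisfy
\begin{equation}\label{eq:fR}
|\cA^Ff_R|\le CR^{-2}.
\end{equation}
This rules out explosion for solutions of the martingale problem.

\begin{lemma}\label{lem:limit}
Let $X_n$ be c\`adl\`ag $K_F$-valued processes with $X_n(0)\to x$. Suppose that for each $f\in\cD_F$ and all large $n$,
\[
f(X_n(t))-\int_0^t\big(\cA^Ff(X_n(u))+e_n(u)\big)\,\dd u
\]
is a martingale, where the processes $|e_n|$ are bounded by constants that tend to $0$.
\begin{enumerate}[(i)]
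\item The sequence $X_n$ is tight. Every limit point $X$ is a continuous solution of the martingale problem for $(\cA^F,\cD_F)$.
\item Let $F\le G<K^\circ$. Suppose that for every point of type $G$ there are an open neighborhood $U$, an exponent $s>0$ and numbers $0\le\eps_n\to0$ such that
\[
\limsup_{n\to\infty}\ \ev\int_{t_0}^{\sigma_n}\big(\eps_n+r_G(X_n(t))\big)^{-s}\,\dd t<\infty\qquad\text{for all }t_0\ge0 .
\]
Here $\sigma_n$ is the minimum of $t_0+1$ and $\inf\{t\ge t_0:X_n(t)\notin U\}$. Then $X$ spends no time at points of type $G$.
\item A continuous solution of the martingale problem that spends no time in $\partial K_F$ is a solution of the $F$-system, and $B$ is a measurable function of $X$. The same holds up to a stopping time.
\end{enumerate}
\end{lemma}

\pf{Proof} (i) Compact containment follows from \eqref{eq:fR}. The algebra $\cD_F$ separates points and vanishes nowhere, so tightness follows from \cite[Theorems 3.9.1 and 3.9.4]{EK}. Since $\cA^Ff$ is bounded and continuous, limit points solve the martingale problem. For $|a|\le\|f\|_\infty$ we have $|\cA^F(f-a)^2|\le C$ and $|\cA^F(f-a)^4|\le C(f-a)^2$. Hence $\ev(f(X(t))-f(X(s)))^4\le C(t-s)^2$, and $X$ is continuous.

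(ii) Exit times from open sets are lower semicontinuous. By Fatou's lemma, $r_G(X)^{-s}$ is integrable over the corresponding time interval for $X$. Now let $t_0$ run through the rationals and $U$ through a countable cover.

(iii) The martingales $M^f=f(X)-f(X(0))-\int\cA^Ff(X)\,\dd t$ have brackets $\langle M^f,M^g\rangle=\int\nabla f\cdot\nabla g\,(X)\,\dd t$. Using a partition of unity in the interior, define
\[
B=\int\one_{\{X\notin\partial K_F\}}\big(\dd X-b^F(X)\,\dd t\big).
\]
This is a Brownian motion by L\'evy's theorem. We have $M^f=\int\nabla f(X)\cdot\dd B$, because the difference has zero bracket. If $p$ is free at $z$, apply this to $x_pf$, where $f$ is given by Lemma \ref{lem:bump} and is supported where $p$ is free. This gives Definition \ref{def:sol}(i) on time intervals during which $X$ stays near $z$. The general case follows by subdividing $[s,t]$. \ep

\medskip

The link provides a first supply of solutions.

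\begin{prop}\label{prop:gibbs}
For every $y\in\cW_N$ there is a solution such that $X(t)$ has the law $Q_tL(y,\cdot)$ for all $t\ge0$.
\end{prop}

\pf{Proof} We use two known results. First, for $t>0$ one has $Q_t(y,\dd y')=h_t(y,y')V(y')^{2\theta}\dd y'$. The function $(t,y')\mapsto h_t(y,y')$ is positive and smooth on $(0,\infty)\times\rr^N$, is symmetric in the coordinates of $y'$, and solves $\partial_th=\cB_Nh$. It is the symmetrized Dunkl heat kernel; see \cite{Ro,RV,De}.

Second, we use the superposition principle for martingale problems \cite{Ku1,KN}. Let $E$ be a compact metric space. Let $A$ be an operator on $C(E)$ that satisfies the positive maximum principle and $A1=0$, and whose domain is an algebra separating points. Suppose that probability measures $\nu_t$ satisfy $\nu_tf=\nu_0f+\int_0^t\nu_sAf\,\dd s$ for all $f$ in the domain. Then they are the marginals of a solution of the martingale problem for $A$.

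For $t>0$ the measure $\nu_t=Q_tL(y,\cdot)$ has the density $c\,h_t(y,x^N)w(x)$. By Lemma \ref{lem:wave} in Appendix \ref{app:wave}, $\frac{\dd}{\dd t}\nu_tf=\nu_t\cA f$ for $f\in\cD$. Also, $\nu_t\to L(y,\cdot)$ weakly as $t\downarrow0$.

The operator $\cA$ satisfies the positive maximum principle. Indeed, near a maximum point $f$ is a function of the free particles, and these can be moved in all directions within $K$. We apply the superposition principle on the one-point compactification of $K$, with the constants added to $\cD$. By \eqref{eq:fR} and the proof of Lemma \ref{lem:limit}(i), the resulting process has a continuous $K$-valued version. Since $\nu_t(\partial K)=0$ for $t>0$, it is a solution by Lemma \ref{lem:limit}(iii). \ep

\medskip

The main result of this section is the following.

\begin{prop}\label{prop:weak}
For every face $F\ne K^\circ$ there is $\alpha_F\in[0,2)$ such that the following hold.
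\begin{enumerate}[(a)]
\item From every $x\in K_F$ the $F$-system has a solution. Its law is unique and depends continuously on $x$.
\item Let $0<s<2-\alpha_F$, and let $\tau_1$ be the first time that $r_F(X)=1$. Then
\[
\sup_{r_F(x)\le1}\ \ev_x\int_0^{\tau_1}r_F(X(t))^{-s}\,\dd t<\infty .
\]
\end{enumerate}
\end{prop}

\pf{Proof} We use induction on the codimension of $F$.

\step{1} We first record how (a) and (b) localize. Suppose they hold for a face $G$. Let $E\le G$, let $z\in K_E$ have type $G$, and let $U$ be a small neighborhood of $z$ with exit time $\tau_U$.

By (S2), (S3) and Girsanov's theorem, the $E$-system has a solution up to $\tau_U$ from every point of $U$, and this solution is unique in law. This is also true when $G=K^\circ$. By the Markov property, the integral in (b) has a bounded second moment. So does the Girsanov density on $[0,1\wedge\tau_U]$. The Cauchy--Schwarz inequality therefore gives, for every solution of the $E$-system started in $U$ and every $0<s<2-\alpha_G$,
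\begin{equation}\label{eq:local}
\ev\int_0^{1\wedge\tau_U}r_G(X(t))^{-s}\,\dd t\le C.
\end{equation}

\step{2} Fix $F$, and assume the proposition for all $G$ with $F<G<K^\circ$. Write $\xi=q_FX$ and $r=r_F$. Let $S=\{x\in q_FK_F:|x|=1\}$, and let $\tau_u$ be the first time that $r(X)=u$.

All points of $K_F\setminus T_F$ have types larger than $F$. So the local solutions of Step 1 can be patched together in the usual way (cf.\ \cite[Section 6.6]{SV}). There is no explosion. If the patching stops at a finite time, then $f(X)$ converges at that time for all $f\in\cD_F$, and so $X$ converges to a point of $T_F$. Thus, from each $x\notin T_F$ there is a solution up to $\tau_0$, with a unique law $\pp_x$. By uniqueness, (S1) and (S3), the process $\xi$ stopped at $\tau_0$ is strong Markov and scale invariant.

After $\tau_0$ we may keep $\xi=0$ and let $\pi_FX$ follow $\pi_FB$. This gives a solution of the martingale problem. By Lemma \ref{lem:limit} and \eqref{eq:local}, if $x_n\to x\notin T_F$, then the laws $\pp_{x_n}$ are tight and each limit point agrees with $\pp_x$ up to $\tau_0$. Hence the probability of an open event determined before $\tau_0$ is lower semicontinuous in $x$.

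A solution enters the interior immediately. There it is a Brownian motion with smooth drift, so it follows any given interior path closely with positive probability. By compactness we obtain, for $0<u<u'<v$,
\begin{equation}\label{eq:annulus}
\sup_{u<r(x)<v}\ev_x[\tau_u\wedge\tau_v]<\infty,\qquad\inf_{r(x)=u'}\pp_x(\tau_v<\tau_u)>0 .
\end{equation}

\step{3} We now define the exponent. Put $\tau=\tau_{1/2}\wedge\tau_2$. We claim that the functions $H(x)=\ev_x[g(\xi(\tau))]$, with $g$ Borel and $|g|\le1$, are equicontinuous on $S$.

Let $x_n\to x$ in $S$ and $\eps>0$. By \eqref{eq:exit}, there is $t>0$ such that $\pp_{x'}(\tau\le t)\le\eps$ for all $x'\in S$. Choose a continuous $\chi$ with values in $[0,1]$, compactly supported in the part of the interior of $q_FK_F$ where $1/2<r<2$, such that $\ev_x\int_0^t(1-\chi(\xi))\,\dd u\le2\eps t$. Since $H(\xi(\cdot\wedge\tau))$ is a martingale, Step 2 shows that for large $n$
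\[
H(x_n)=\frac1t\,\ev_{x_n}\int_0^t(\chi H)(\xi(u))\,\dd u+O(\eps),
\]
uniformly in $H$. The same formula holds at $x$. In the interior, $H$ is a bounded solution of the elliptic equation $\cA^FH=0$, so the functions $\chi H$ form a precompact family for the uniform norm. By Step 2 again, $\limsup_n\sup_H|H(x_n)-H(x)|=O(\eps)$. This proves the claim.

It follows that the operator
\[
Mg(x)=\ev_x\big[g(\xi(\tau_2)/2);\ \tau_2<\tau_0\big],\qquad x\in S,
\]
maps bounded Borel functions compactly into $C(S)$. By the last paragraph of Step 2, it maps nonzero nonnegative continuous functions to strictly positive ones.

The Krein--Rutman theorem (see \cite[Section 3]{BP}) says that the spectral radius of such an operator is a positive, algebraically simple eigenvalue, that its eigenfunction $\varphi$ is strictly positive, and that the rest of the spectrum lies in a smaller disk. Since $M1\le1$, we can write this eigenvalue as $2^{-\alpha}$ with $\alpha=\alpha_F\ge0$. Then $(2^\alpha M)^n$ converges in norm to a projection onto $\rr\varphi$. By scaling,
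\begin{equation}\label{eq:KR}
c\,2^{-\alpha n}\le\pp_x(\tau_{2^n}<\tau_0)=M^n1(x)\le C\,2^{-\alpha n},\qquad x\in S.
\end{equation}

\step{4} We show that $\alpha<2$. This follows from the next two claims with $s=0$, applied to a solution given by Proposition \ref{prop:gibbs}.

\medskip\noindent\textbf{Claim A:} Suppose $\alpha>0$. Let $X$ be a solution of the original system, and let $U$ be a small neighborhood of a point $z\in F$. Then, with positive probability, $X(1)\in U$ and $X$ goes on to reach $F$ before time $2$ without leaving $U$.

\medskip

Let $e(u)$ be the supremum of $\ev_x[\tau_u\wedge\tau_1]$ over $u<r(x)<1$. By \eqref{eq:KR}, there is $u_0<1/2$ such that $\pp_x(\tau_{1/2}<\tau_0)\le1/2$ whenever $r(x)\le u_0$. For $u<u_0$, wait first until $r$ is outside $(u_0,1)$, and then until it is outside $(u,1/2)$. This gives
\[
e(u)\le e(u_0)+\tfrac14e(2u)+\tfrac12e(u).
\]
Since $e(2u)\le e(u)<\infty$, we get $e(u)\le4e(u_0)$. By scaling, $\ev_x[\tau_0\wedge\tau_v]\le Cv^2$ whenever $r(x)<v$.

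Together with \eqref{eq:KR}, this shows that $\pp_x(\tau_0<\tau_v\wedge t)\to1$ as $r(x)\to0$, for any $v,t>0$. Since $\pi_FX$ is a Brownian motion, $\pp_x(\tau_0<1\wedge\tau_U)>0$ for $x$ close to $z$. The law of $X(1)$ charges every nonempty open subset of $K^\circ$, so Girsanov's theorem gives the claim.

\medskip\noindent\textbf{Claim B:} Let $X$ solve the $F$-system up to a bounded stopping time $\sigma$, with $\pp(\tau_0<\sigma)>0$. If $0\le s<2$ and $\int_0^\sigma r(X)^{-s}\,\dd t<\infty$ almost surely, then $s<2-\alpha$.

\medskip

By conditioning at $\tau_0$ and decreasing $\sigma$, we may assume that $X(0)\in T_F$, that $\sigma>0$, and that the integral is at most $1$. Since $X$ spends no time in $T_F$, we have $\pp(\tau_{2^{-j}}<\sigma)>0$ for some $j$.

For $n>j$, let $J_n$ be the number of excursions from $T_F$ that reach $r=2^{-n}$ before $\sigma$. By \eqref{eq:KR}, each of them goes on to reach $2^{-j}$ with conditional probability at most $C2^{-\alpha(n-j)}$. Therefore $\ev J_n\ge c\,2^{\alpha n}$.

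After reaching $2^{-n}$, an excursion stays in $I_n=(2^{-n-1},2^{-n+1})$ for a time whose minimum with $4^{-n}$ has conditional mean at least $c\,4^{-n}$. This follows from \eqref{eq:exit} and scaling, where an excursion in progress at $\sigma$ is completed using Step 2. At most one of these stays is cut short by $\sigma$. Thus
\[
c\,2^{(\alpha-2)n}\le\ev\int_0^\sigma\one_{\{r(X)\in I_n\}}\,\dd t+4^{-n}.
\]
Multiplying by $2^{sn}$ and summing over $n$ shows that $\sum_n2^{(\alpha+s-2)n}<\infty$, which is the claim.

\step{5} We prove existence and (b). Fix $0<s<2-\alpha$. By \eqref{eq:KR}, for a small dyadic $\delta$ the infimum of $\pp_x(\tau_2<\tau_0)$ over $r(x)=\delta$ exceeds $\delta^{2-s}$. As $\delta'\downarrow0$, the probabilities $\pp_x(\tau_2<\tau_{\delta'})$ increase to $\pp_x(\tau_2<\tau_0)$, and all of these are continuous on $\delta S$ by Step 3. By Dini's theorem there are $\delta'<\delta/2$ and $\gamma$ with
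\begin{equation}\label{eq:gamma}
\inf_{r(x)=\delta}\pp_x(\tau_2<\tau_{\delta'})>\gamma>\delta^{2-s}.
\end{equation}

For dyadic $\eps\le1/4$, let $X^\eps$ evolve as in Step 2, except that $\xi$ is doubled each time $r$ falls to $\eps$. The component $\pi_FX$ is left unchanged at these times. If $r(x)\le\eps$, we first move $\xi(0)$ to a point of $2\eps S$. By \eqref{eq:exit} the jumps do not accumulate. Let
\[
m(\eps)=\sup_{r(x)\le1}\ev_x\int_0^{\tau_1}r(X^\eps)^{-s}\,\dd t,
\]
which is finite by \eqref{eq:annulus}.

For $\eps<\delta'/2$, split the path into cycles. In each cycle we wait until $r$ rises to $\delta$, and then until it leaves $(\delta',1)$. The first part contributes at most $\delta^{2-s}m(\eps/\delta)$ in mean, by scaling. The second contributes at most $C$, by \eqref{eq:annulus}. Each cycle is the last one with conditional probability at least $\gamma$. Hence
\begin{equation}\label{eq:recursion}
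m(\eps)\le C+\gamma^{-1}\big(\delta^{2-s}m(\eps/\delta)+C\big).
\end{equation}
Since $\delta^{2-s}<\gamma$, it follows that $\sup_\eps m(\eps)<\infty$.

By (S4), the jumps do not change $f(X^\eps)$ when $f\in\cD_F$ is fixed and $\eps$ is small. So Lemma \ref{lem:limit} applies as $\eps\downarrow0$. Any limit point satisfies (b), by Fatou's lemma. By scaling, the same integral up to $\tau_R$ has finite mean for every dyadic $R$, so the limit spends no time in $T_F$. By \eqref{eq:local} it spends no time in the rest of $\partial K_F$. It is therefore a solution started at $x$.

\step{6} We prove that the law of $\xi$ is unique. Fix $a>0$. For a bounded Borel function $f\ge0$ that vanishes near $0$, set
\[
v^f(x)=\ev_x\int_0^{\tau_0}e^{-at}f(\xi(t))\,\dd t,\qquad v^f_n(x)=2^{\alpha n}v^f(2^{-n}x)\quad(x\in S).
\]
For large $n$, scaling gives $v^f_n=2^\alpha M_nv^f_{n-1}$, where $M_n$ is defined like $M$ with the extra factor $\exp(-a4^{-n}\tau_2)$. By Step 5, $\ev_x[\tau_0\wedge\tau_2]$ is bounded on $S$. Hence $0\le M_n\le M$ and $\|M-M_n\|\le C4^{-n}$.

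It follows that the $v^f_n$ are uniformly bounded, and that $v^f_n=(2^\alpha M)^{n-l}v^f_l+O(4^{-l})$ for $n\ge l$. So $v^f_n$ converges uniformly to $c(f)\varphi$ for some constant $c(f)$. For $f_1=\one_{\{|\xi|>1\}}$, each $v_n^{f_1}$ is bounded away from zero by Step 2. Since $2^\alpha M_n\varphi\ge(1-C4^{-n})\varphi$, we get $c(f_1)>0$.

Now let $X$ be any solution started in $T_F$, and put $I(f)=\ev\int_0^\infty e^{-at}f(\xi)\,\dd t$. Let $\sigma_1<\sigma_2<\dots$ be the times at which successive excursions from $T_F$ first reach $r=2^{-n}$. Define a measure on $S$ by $\mu_n=\sum_l\ev[e^{-a\sigma_l};\,2^n\xi(\sigma_l)\in\cdot\,]$. By (S3) and the uniqueness in Step 2, $I(f)=2^{-\alpha n}\mu_n(v^f_n)$ for large $n$. Letting $n\to\infty$ gives
\[
I(f)=I(f_1)\,c(f)/c(f_1).
\]

Take $f=\one_{\{|\xi|>\eta\}}$ and let $\eta\downarrow0$. The left-hand side tends to $1/a$, because $X$ spends no time in $T_F$. This determines $I(f_1)$, and hence $I(f)$ for every bounded Borel $f$. By conditioning at $\tau_0$, these Laplace transforms are determined from every starting point, and they depend on that point only through $\xi(0)$. So the one-dimensional laws of $\xi$ are unique. In view of (S3), the standard argument \cite[Theorem 4.4.2]{EK} shows that the law of $\xi$ is unique.

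\step{7} It remains to pass from $\xi$ to $X$. Let $B'$ be the orthogonal projection of $B$ onto $T_F$. Take a bounded deterministic $T_F$-valued function $h$ with compact support. Under the measure with density $\exp(\int h\cdot\dd B'-\frac12\int|h|^2\dd t)$, the process $X-\int_0^\cdot h\,\dd t$ is a solution of the $F$-system with the same $\xi$. By Step 6, this change of measure does not affect the law of $\xi$. Hence $\xi$ is independent of $B'$.

By the formula for $B$ in Lemma \ref{lem:limit}(iii), $q_FB$ is a function of $\xi$. The pair $(q_FB,B')$ determines $B$, and $X=\pi_F(x+B)+\xi$. So the law of $(X,B)$ is unique. Continuity in $x$ follows from uniqueness, Lemma \ref{lem:limit} and \eqref{eq:local}, which is now available for $G=F$ as well. \ep

\medskip

Taking $F=F_0$, we see that the original system has a unique law from every starting point. By (S3), every solution is strong Markov in its given filtration. The semigroup $(P_t)$ preserves bounded continuous functions. By \eqref{eq:fR} we have $P_tf_R\le f_R+CtR^{-2}$, so it also preserves $C_0(K)$. This proves the Feller property in Theorem \ref{thm:main}.

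\pf{Proof of Theorem \ref{thm:intertwine}} By uniqueness, the solution of Proposition \ref{prop:gibbs} has the law $LP_t(y,\cdot)$ at time $t$. Thus $Q_tL=LP_t$. The measure $L(y,\cdot)$ is carried by $\{x^N=y\}$. These are the hypotheses of the Rogers--Pitman criterion \cite[Theorem 2]{RP}. Its conclusion is that, under a Gibbs initial law, $X^N$ is Markov with semigroup $(Q_t)$ and the stated formula for the conditional law holds.

The first $k$ levels of $X$ solve the system with $k$ levels in the filtration of $X$, so they are Markovian in that filtration. They have a Gibbs initial law whenever $X$ does. Hence the statement for $X^N$ applies to each $X^k$. \ep

\section{On collisions and pathwise uniqueness}\label{sec:paths}

\pf{Proof of Theorem \ref{thm:paths}}

\step{1} We show that $F$ is visited at a positive time with positive probability if and only if $\alpha_F>0$. One direction is Claim A.

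Suppose $\alpha_F=0$. In the $F$-system, let $A$ be the event that $\tau_R<\tau_0$ for all large $R$. By \eqref{eq:KR} and scaling, $\pp_x(A)\ge c$ for all $x\notin T_F$. On $\{\tau_0<\infty\}$, the conditional probability of $A$ given the path up to $\tau_u$ tends to $0$ as $u\downarrow0$, by martingale convergence. Hence $\pp_x(\tau_0<\infty)=0$.

In the original system, the times spent in $K^\circ$ form a dense open set. So a visit to $F$ at a positive time is preceded by arbitrarily close rational times at which $X\in K^\circ$. Girsanov's theorem and a countable cover of $F$ exclude such a visit.

\step{2} We prove that
\begin{equation}\label{eq:alpha}
\alpha_F=(2-\fd_F)^+,
\end{equation}
which gives (i). Let $U$ be a small neighborhood of $z\in F$. The product of the factors of $w$ that vanish on $F$ is a locally integrable function of $q_Fx$, homogeneous of degree $\fd_F-\operatorname{codim}F$. The remaining factors are bounded above and below on $U$. In polar coordinates we see that $\int_Ur_F^{-s}w\,\dd x<\infty$ if and only if $s<\fd_F$. For the solution started at $0$, the density of $X(t)$ is comparable to $w$ on $[1,2]\times U$.

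Let $0<s<2-\alpha_F$. By \eqref{eq:exit}, the number of passages from $U'$ to the complement of $U$ during $[1,2]$ has finite mean. With \eqref{eq:local} this gives $\ev\int_1^2\one_{U'}(X)\,r_F(X)^{-s}\,\dd t<\infty$, so that $s<\fd_F$. Hence $\fd_F\ge2-\alpha_F$.

Conversely, suppose that $\alpha_F>0$ and $0<s<\min(\fd_F,2)$. Then $\int_1^2\one_U(X)\,r_F(X)^{-s}\,\dd t$ is finite almost surely. Claims A and B, with Girsanov's theorem, give $s<2-\alpha_F$. Hence $\fd_F\le2-\alpha_F$, and \eqref{eq:alpha} follows.

\step{3} Let $\theta\ge1$. Then $w$ is locally bounded (see Step 2 in Appendix \ref{app:wave}), so $\fd_F\ge\operatorname{codim}F$. Thus the only boundary faces visited at positive times are facets.

In the system attached to a facet, one solution is obtained by taking the relevant gap to be $\sqrt2$ times a Bessel process of dimension $\theta$. By Proposition \ref{prop:weak} it is the only one in law. The Bessel process satisfies its integral equation if $\theta>1$, and it is a reflected Brownian motion if $\theta=1$. Girsanov's theorem and a covering argument give the first two assertions of (ii).

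Let $\theta<1$, and let $F$ be the facet on which $x^2_2=x^1_1$. Then $\alpha_F=2-\theta$. If $X^2_2$ were a semimartingale, the part of its finite variation term carried by $\{X\in K^\circ\}$ would be $\int b^2_2(X)\,\dd t$. So $\int_1^2|b^2_2(X)|\,\dd t$ would be finite. Near a point of $F$ we have $|b^2_2|\ge c/r_F$. Claims A and B would then give $1<2-\alpha_F=\theta$, a contradiction. \ep

\pf{Proof of Theorem \ref{thm:main}} Weak existence and the Feller property were proved in Section \ref{sec:weak}. Definition \ref{def:sol} is a measurable constraint on the pair $(X,B)$, so the Yamada--Watanabe theorem applies in the general form of \cite{Ku2}: weak existence and pathwise uniqueness imply strong existence.

We prove pathwise uniqueness by induction on $N$, the case of one level being trivial. Let $X,X'$ be solutions with the same filtration, the same $B$ and the same starting point. Their first $N-1$ levels agree by the induction hypothesis. Write $Y_1,\dots,Y_{N-1}$ for level $N-1$, and set $Y_0=-\infty$ and $Y_N=\infty$. Write $X_i$ and $X'_i$ for the particles on level $N$.

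\step{1} Suppose $\theta>1$. By Theorem \ref{thm:paths}(ii), $X^N-X'^N$ is locally absolutely continuous on $(0,\infty)$. By Lemma \ref{lem:convex} in Appendix \ref{app:convex}, the drift of level $N$ is the gradient of a concave function of $x^N$ when the lower levels are fixed. Therefore $|X^N-X'^N|^2$ is nonincreasing on $(0,\infty)$. It tends to $0$ as $t\downarrow0$, so it vanishes.

\step{2} From now on let $\theta\le1$. For $\eta>0$ we construct an auxiliary top level $Z=Z^\eta$, with the same initial position as $X^N$. Each of its particles is either \emph{active} or \emph{waiting}, and all are active initially.
\begin{itemize}
\item An active particle follows $\dd Z_i=\dd B^N_i+b^N_i(Y,Z)\,\dd t$ while its distance from $\{Y_{i-1},Y_i\}$ exceeds $\eta$.
\item When this distance is at most $\eta$, there are two cases. If $Y_i-Z_i\le4\eta$, the particle starts to wait. Otherwise it jumps up to $Y_{i-1}+2\eta$ and stays active.
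\item A waiting particle satisfies $Z_i=Y_i$. As soon as $Y_i-\max(X_i,X_i')\ge4\eta$, which may be immediately, it jumps to $Y_i-2\eta$ and becomes active.
\end{itemize}
Between jumps this is an integral equation with continuous forcing and a bounded Lipschitz drift. After a jump, an active particle is at distance at least $2\eta$ from $\{Y_{i-1},Y_i\}$, so the jumps do not accumulate. Thus $Z$ is well defined, adapted, and interlaces with $Y$.

We claim that $Z_i\ge\max(X_i,X_i')$ for all $i$ and all times. Put $D_i=(X_i-Z_i)^+$. These processes start at $0$ and have no upward jumps. Consider the time before some $D_i$ reaches $\eta/2$. Whenever $D_i>0$, the particle $Z_i$ is active, so $X_i$ is at distance at least $\eta/2$ from level $N-1$. Both particles then obey their equations, and
\[
\frac{\dd D_i}{\dd t}=(1-\theta)\Bigg(\sum_{j\ne i}\frac{(X_j-Z_j)-D_i}{(X_i-X_j)(Z_i-Z_j)}+\sum_{j=1}^{N-1}\frac{D_i}{(X_i-Y_j)(Z_i-Y_j)}\Bigg)\le\frac{C}{\eta^{2}}\sum_jD_j .
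\]
Here we used that $\theta\le1$ and that all denominators are at least $\eta^2/2$. Gronwall's lemma gives $D\equiv0$. The same argument applies to $X'$.

\step{3} Let $\widehat X^\eta$ be the $K$-valued process with the lower levels of $X$ and the top level $Z^\eta$. Fix $f\in\cD$. By (S4), for small $\eta$ the function $f$ is insensitive to the jumps and to the waiting particles. So $f(\widehat X^\eta)-\int\cA f(\widehat X^\eta)\,\dd t$ is a martingale.

By Lemma \ref{lem:limit}(i), along some sequence $\eta\downarrow0$ the triples $(X,X',\widehat X^\eta)$ converge in law to a triple $(X,X',\widehat X)$. The process $\widehat X$ is a continuous solution of the martingale problem. It has the same starting point and the same lower levels as $X$, and $\widehat X^N_i\ge\max(X_i,X'_i)$.

We show that $\widehat X$ spends no time in $\partial K$. For almost every $t$, the gaps among the lower levels are positive and $\widehat X^N_i\ge X_i>Y_{i-1}$. Only the gaps $Y_i-\widehat X^N_i$ with $i<N$ remain.

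Fix $t_0\ge0$ and $\delta>0$, and let $\eta<\delta/8$. Let $\sigma$ be the minimum of $t_0+1$ and the first time $t\ge t_0$ at which some gap of $X$ or $X'$ is at most $\delta$. During $[t_0,\sigma)$ every wait ends immediately, and $Z_{i+1}\ge X_{i+1}>Y_i+\delta$. Therefore, while $g=Y_i-Z_i$ is smaller than $\delta$,
\[
\dd g=\dd B^{N-1}_i-\dd B^N_i+\Big(\frac{\theta-1}{g}+O(1/\delta)\Big)\dd t,
\]
apart from jumps from $\eta$ to $2\eta$. All other jumps of $g$ begin and end above $\delta$.

Choose $\kappa\in(2-\theta,2)$. Let $\phi$ be a smooth nondecreasing function on $(0,\infty)$ that equals $g^\kappa$ for $g\le\delta/2$ and is constant for $g\ge\delta$. Jumps do not decrease $\phi(g)$, and $\phi'$ is bounded. For $g\le\delta/2$,
\[
\phi''(g)+\frac{\theta-1}{g}\,\phi'(g)=\kappa(\kappa+\theta-2)\,g^{\kappa-2},
\]
and the constant is positive. It\^o's formula gives $\ev\int_{t_0}^\sigma g^{\kappa-2}\,\dd t\le C$, with $C$ independent of $\eta$. By Fatou's lemma, $\widehat X^N_i<Y_i$ almost everywhere on $[t_0,\sigma)$. As $t_0$ and $\delta$ run through the rationals, these intervals cover almost all times.

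\step{4} By Lemma \ref{lem:limit}(iii), $\widehat X$ is a solution. By Proposition \ref{prop:weak} it has the same law as $X$ and $X'$. Since it dominates both of them coordinatewise, $X=\widehat X=X'$ almost surely. \ep

\section{On discrete dynamics and their scaling limit}\label{sec:discrete}

We need to exclude that the chain spends a macroscopic amount of time near $\partial K$. To do so we apply the recursion \eqref{eq:recursion} to the chain itself.

\pf{Proof of Theorem \ref{thm:limit}} Let $\omega_F(\lambda)$ be the smallest of those gaps of $\lambda$ that do not vanish on $F$, with $\omega_{F_0}=\infty$.

\step{1} Let $F\ne K^\circ$. Suppose that $R_n\to\infty$, that $\omega_F(\lambda_n(0))/R_n\to\infty$, and that $q_F\lambda_n(0)/R_n\to x$. We then call
\[
X_n(t)=R_n^{-1}\big(\lambda_n(R_n^2t)-R_n^2t\,\one-\pi_F\lambda_n(0)\big)\in K_F
\]
an \emph{$F$-sequence}. We check that it satisfies the hypothesis of Lemma \ref{lem:limit}.

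Fix $f\in\cD_F$. While $X_n$ is in a bounded set, the gaps of $\lambda_n$ that do not vanish on $F$ are much larger than $R_n$. By (S4), $f$ depends locally only on particles with $g_p(\lambda_n)\ge\eta_fR_n$. Such a particle is neither blocked nor pushed, and by Assumption \ref{asmp} its rate is $1+R_n^{-1}b^F_p(X_n)+o(R_n^{-1})$. Summing over these particles, the drift of $f(X_n)$ is
\[
\sum_p\Big(R_n^2\,u_p\big(f(X_n+e_p/R_n)-f(X_n)\big)-R_n\,\partial_pf(X_n)\Big)=\cA^Ff(X_n)+o(1),
\]
uniformly. Here $e_p$ is a coordinate vector, and $f$ stands for its local representative.

\step{2} We prove the following by induction on the codimension of $F$.

\medskip\noindent\textbf{Claim:} For every $F\ne K^\circ$ there are $s\in(0,2)$ and $\kappa,C<\infty$ such that
\[
m(R):=\sup_{\lambda(0)}\ \ev\int_0^{\zeta_R}\big(1+r_F(\lambda(t))\big)^{-s}\,\dd t\le CR^{2-s},\qquad R\ge1,
\]
where $\zeta_R$ is the first time that $r_F(\lambda)\ge R$ or $\omega_F(\lambda)\le\kappa R$.

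\medskip

We first note a consequence. Suppose the claim holds for some $G\ge F$, and let $z\in K_F$ have type $G$. For small $\rho>0$, the point $z$ has a bounded neighborhood on which $r_G<\rho$, and on which the gaps vanishing on $F$ but not on $G$ exceed $\kappa\rho$. The claim with $R=\rho R_n$ then verifies the condition of Lemma \ref{lem:limit}(ii) with $\eps_n=1/R_n$. So limit points of $F$-sequences spend no time at points of type $G$.

Now assume the claim for all $G$ with $F<G<K^\circ$. Then every limit point of an $F$-sequence has the law $\pp_x$ up to $\tau_0$. Take $s,\delta,\delta',\gamma$ from \eqref{eq:gamma}. Let $C_0$ bound the jumps of $r_F(\lambda)$. By \eqref{eq:annulus}, choose $T$ such that $\pp_x(\tau_{\delta'/2}\wedge\tau_2<T)>1/2$ whenever $\delta'\le r_F(x)\le1$.

There is $\kappa\ge1/\delta$ such that, whenever $R\ge\kappa$ and $\omega_F(\lambda(0))>\kappa R$, the following hold.
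\begin{enumerate}[(a)]
\item If $\delta'R<r_F(\lambda(0))<R$, then $r_F(\lambda)$ leaves $(\delta'R,R)$ by time $TR^2$ with probability at least $1/2$.
\item If $\delta R\le r_F(\lambda(0))\le\delta R+C_0$, then $r_F(\lambda)$ leaves $(\delta'R,R)$ at the upper end with probability at least $\gamma$.
\end{enumerate}
Indeed, counterexamples with $\kappa\to\infty$ would contain an $F$-sequence, and the portmanteau theorem would contradict the choice of $T$ or \eqref{eq:gamma}.

We split the path before $\zeta_R$ into cycles as in \eqref{eq:recursion}. The wait until $r_F\ge\delta R$, stopped at $\zeta_R$, ends no later than the corresponding time $\zeta_{\delta R}$. So it contributes at most $m(\delta R)$. By (a), the subsequent stay in $(\delta'R,R)$ contributes at most $CR^{2-s}$. By (b), each cycle is the last one with conditional probability at least $\gamma$. Hence
\[
m(R)\le CR^{2-s}+\gamma^{-1}\big(m(\delta R)+CR^{2-s}\big),\qquad R\ge\kappa .
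\]
Since $\delta^{2-s}<\gamma$, the claim follows once we know that $m$ is bounded on $[1,\kappa]$.

To see this, fix $v\in K$ with positive integer coordinates and with gaps so large that $r_F(\lambda+v)\ge\kappa$ for every $\lambda\in K$. The chain can pass from any $\lambda$ to $\lambda+v$ in a fixed number of moves. Namely, for $j=1,2,\dots$, advance by one step all particles with $v_p\ge j$, in decreasing order of $v_p$. When a particle moves, its right-hand neighbors on the adjacent levels have already moved in that round, so there is no blocking or pushing. By Assumption \ref{asmp}, these moves occur within one unit of time with probability bounded below. Thus $\ev\zeta_R\le C$ for $R\le\kappa$.

\step{3} Up to a convergent translation along $\one$, the processes in the theorem form an $F_0$-sequence. They are tight by Step 1. By Step 2 their limit points spend no time in $\partial K$, so they are solutions started at $x$. Uniqueness in law finishes the proof. \ep

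\begin{exm}[Jack dynamics]\label{ex:Jack}
In the chain of \cite[Section 2]{GS2}, a jump rate is a Pieri coefficient for Jack polynomials multiplied by a ratio of branching coefficients. Put $z^k_i=\lambda^k_i+\theta(i-k)$, and divide all rates by $\theta$, which is the time scaling used there. By the product formulas in \cite[Chapter VI]{Ma}, an unblocked particle then has the rate
\[
u^k_i(\lambda)=\prod_{j\ne i}\Big(1-\frac{\theta-1}{z^k_i-z^k_j}\Big)\ \prod_{j=1}^{k-1}\Big(1+\frac{\theta-1}{z^k_i-z^{k-1}_j+1}\Big).
\]
For $j<i$ we have $z^k_i-z^k_j\ge\theta$ and $z^k_i-z^{k-1}_j\ge0$. The remaining differences are at most $-1-\theta$, because the particle is not blocked. So every factor is bounded above and bounded away from zero. Expanding the products gives $u_p=1+b_p+O(g_p^{-2})$. Hence Assumption \ref{asmp} holds for every $\theta>0$, and the Jack dynamics converge to the multilevel Dyson Brownian motion.
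\end{exm}

\appendix

\section{The hyperbolic equation for the link}\label{app:wave}

The pointwise identities in Step 1 below are contained in \cite[Lemma 2.1]{BS}. We include a short derivation through the classical kernel identity for Calogero--Moser operators. The boundary is then handled by analytic continuation in $\theta$.

\begin{lemma}\label{lem:wave}
Let $\theta>0$ and $f\in\cD$, and let $h$ be a smooth symmetric function on $\rr^N$. Then
\begin{equation}\label{eq:weakwave}
\int_K(\cA f)(x)\,h(x^N)\,w(x)\,\dd x=\int_Kf(x)\,(\cB_Nh)(x^N)\,w(x)\,\dd x .
\end{equation}
\end{lemma}

\pf{Proof}

\step{1} We work in the interior, and a star denotes the formal adjoint. First we show that
\begin{equation}\label{eq:wave}
\cB_{N-1}^*\Lambda_N=\cB_N\Lambda_N,
\end{equation}
where the operators act on $x$ and on $y$, respectively. We have
\[
V^\theta\cB_kV^{-\theta}=H:=\tfrac12\Delta-\theta(\theta-1)\sum_{i<j}(y_i-y_j)^{-2}.
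\]
So \eqref{eq:wave} is equivalent to $H_x\Phi=H_y\Phi$ for $\Phi=V(x)^{-\theta}V(y)^\theta\Lambda_N$.

List the $y_i$ and $x_j$ as $z_a$, with signs $\epsilon_a=1$ and $\epsilon_a=-1$, respectively. Then $\Phi=c\prod_{a<b}|z_a-z_b|^{(1-\theta)\epsilon_a\epsilon_b}$. In $\sum_a\epsilon_a\partial_a^2\Phi$, the terms with three distinct indices have the symmetric coefficient $\epsilon_a\epsilon_b\epsilon_c$ and cancel. What remains is
\[
\sum_a\epsilon_a\partial_a^2\Phi=\theta(\theta-1)\sum_{a<b}\frac{\epsilon_a+\epsilon_b}{(z_a-z_b)^2}\,\Phi,
\]
which is the required identity.

Write $\cA_k$ for the operator $\cA$ with $k$ levels, and put $\Pi_k=\prod_{l=2}^k\Lambda_l(x^l,x^{l-1})$. We claim that, for every smooth function $\rho$ of $y=x^N$ in the open chamber,
\begin{equation}\label{eq:adjoint}
\cA_N^*(\rho\,\Pi_N)=(\cB_N^*\rho)\,\Pi_N .
\end{equation}
This is trivial for one level. The identity for $N-1$ levels, together with \eqref{eq:wave}, gives $\cA_{N-1}^*\Pi_N=\cB_N\Pi_N$. Since $\cA_N=\cA_{N-1}+\cB_N+\nabla_y\log\Pi_N\cdot\nabla_y$, the product rule gives
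\[
\cA_N^*(\rho\,\Pi_N)=(\cB_N^*\rho)\,\Pi_N+\rho\,\big(\cA^*_{N-1}\Pi_N-\cB_N\Pi_N\big),
\]
and \eqref{eq:adjoint} follows. Now $w=cV(x^N)^{2\theta}\Pi_N$ and $\cB_N^*(hV^{2\theta})=(\cB_Nh)V^{2\theta}$. Hence $\cA^*(hw)=(\cB_Nh)\,w$ in $K^\circ$.

\step{2} We prove \eqref{eq:weakwave} for large $\theta$. Write $w=V(x^N)W^{\theta-1}$, where
\[
W=\prod_{k=1}^{N-1}W_k,\qquad W_k=\prod_{j=1}^k\frac{\prod_i|x^k_j-x^{k+1}_i|}{\prod_{l\ne j}|x^k_j-x^k_l|}.
\]
By interlacing, the $j$-th factor of $W_k$ is at most $(x^k_j-x^{k+1}_1)(x^{k+1}_{k+1}-x^k_j)$. So each $W_k$ is bounded on bounded sets.

Let $\delta_k$ be the smallest gap between levels $k$ and $k+1$, with $\delta_0=1$. On bounded sets, $W\le CW_k\le C\delta_k\delta_{k-1}^{-k(k-1)}$. By induction on $k$ we get $W\le C\delta^{a}$, where $\delta=\min_k\delta_k$ and $a>0$ depends only on $N$. Thus $w\le C\delta^{a(\theta-1)}$. Each derivative, and each factor of $b$, costs at most $C/\delta$. So for large $\theta$ we can integrate by parts without boundary terms, and \eqref{eq:weakwave} follows from Step 1.

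\step{3} The class $\cD$ does not depend on $\theta$. The functions $\cA f$ and $f\,\cB_Nh$ are affine in $\theta$, with bounded and compactly supported coefficients. For real $\theta>0$ the function $w=w_\theta$ is locally integrable, because \eqref{eq:DA} is a probability density. Also $|w_\theta|\le w_{\theta_1}+w_{\theta_2}$ when $\theta_1\le\operatorname{Re}\theta\le\theta_2$. Hence both sides of \eqref{eq:weakwave} are holomorphic in $\{\operatorname{Re}\theta>0\}$. They agree for large real $\theta$, and therefore for all $\theta>0$. \ep

\section{A result about Cauchy determinants}\label{app:convex}

\begin{lemma}\label{lem:convex}
Fix $y_1<\dots<y_{N-1}$. The function $\sum_{i,j}\log|x_i-y_j|-\log V(x)$ is concave on the set of $x\in\rr^N$ that interlace strictly with $y$.
\end{lemma}

\pf{Proof} Let $A(x)$ be the $N\times N$ matrix with rows
\[
\big((x_i-y_1)^{-1},\dots,(x_i-y_{N-1})^{-1},1\big).
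\]
By Cauchy's formula, our function is a constant minus $\log|\det A(x)|$. Fix $x$. By interlacing,
\[
\frac{\prod_i(z-x_i)}{\prod_j(z-y_j)}=z-c_0-\sum_j\frac{c_j^2}{z-y_j}
\]
with $c_1,\dots,c_{N-1}>0$. Subtracting the values at $z=x_i$ and $z=x_l$, for $i\ne l$, gives
\[
1+\sum_j\frac{c_j^2}{(x_i-y_j)(x_l-y_j)}=0.
\]
So, after multiplying rows and columns by positive constants, $A(x)$ becomes an orthogonal matrix $O$.

With the same constants, $A(x+tv)$ becomes the matrix with entries $O_{ij}/(1+tm_{ij})$, where $m_{ij}=v_i/(x_i-y_j)$ for $j<N$ and $m_{iN}=0$. Put $E_{ij}=m_{ij}O_{ij}$. Then, in the Frobenius norm,
\[
\frac{\dd^2}{\dd t^2}\log|\det A(x+tv)|\Big|_{t=0}=2\|E\|^2-\operatorname{tr}\big((O^{\mathsf T}E)^2\big)\ge\|E\|^2\ge0 .
\]
This proves the lemma. \ep

\begin{thebibliography}{AOW}

\bibitem[AOW]{AOW} T. Assiotis, N. O'Connell, J. Warren, \emph{Interlacing diffusions}, S\'eminaire de Probabilit\'es L, Lecture Notes in Math. 2252, Springer, 2019.

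\bibitem[BB]{BB} R. F. Bass, K. Burdzy, \emph{Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection}, arXiv:2405.06144.

\bibitem[BP]{BP} R. F. Bass, \'E. Pardoux, \emph{Uniqueness for diffusions with piecewise constant coefficients}, Probab. Theory Related Fields 76 (1987).

\bibitem[BPS]{BPS} B. Budway, S. Pal, M. Shkolnikov, \emph{Intertwining diffusions and wave equations}, arXiv:1306.0857.

\bibitem[BS]{BS} B. Budway, M. Shkolnikov, \emph{Multilevel Dyson Brownian motions via the superposition principle}, arXiv:2403.10724.

\bibitem[CL]{CL} E. C\'epa, D. L\'epingle, \emph{Diffusing particles with electrostatic repulsion}, Probab. Theory Related Fields 107 (1997).

\bibitem[DW]{DW} J. G. Dai, R. J. Williams, \emph{Existence and uniqueness of semimartingale reflecting Brownian motions in convex polyhedrons}, Theory Probab. Appl. 40 (1995).

\bibitem[De]{De} N. Demni, \emph{Radial Dunkl processes: existence, uniqueness and hitting time}, C. R. Math. 347 (2009).

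\bibitem[DF]{DF} P. Diaconis, J. A. Fill, \emph{Strong stationary times via a new form of duality}, Ann. Probab. 18 (1990).

\bibitem[EK]{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem[Fo]{Fo} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem[GS1]{GS1} V. Gorin, M. Shkolnikov, \emph{Limits of multilevel TASEP and similar processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. 51 (2015).

\bibitem[GS2]{GS2} V. Gorin, M. Shkolnikov, \emph{Multilevel Dyson Brownian motions via Jack polynomials}, Probab. Theory Related Fields 163 (2015).

\bibitem[Ku1]{Ku1} T. G. Kurtz, \emph{Martingale problems for conditional distributions of Markov processes}, Electron. J. Probab. 3 (1998), no. 9.

\bibitem[Ku2]{Ku2} T. G. Kurtz, \emph{Weak and strong solutions of general stochastic models}, Electron. Commun. Probab. 19 (2014).

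\bibitem[KN]{KN} T. G. Kurtz, G. Nappo, \emph{The filtered martingale problem}, The Oxford Handbook of Nonlinear Filtering, Oxford University Press, 2011.

\bibitem[KW]{KW} Y. Kwon, R. J. Williams, \emph{Reflected Brownian motion in a cone with radially homogeneous reflection field}, Trans. Amer. Math. Soc. 327 (1991).

\bibitem[LG]{LG} J.-F. Le Gall, \emph{Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles}, S\'eminaire de Probabilit\'es XVII, Lecture Notes in Math. 986, Springer, 1983.

\bibitem[Le]{Le} D. L\'epingle, \emph{A two-dimensional oblique extension of Bessel processes}, arXiv:1506.05591.

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[RS]{RS} K. Ramanan, M. Shkolnikov, \emph{Intertwinings of $\beta$-Dyson Brownian motions of different dimensions}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018).

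\bibitem[RP]{RP} L. C. G. Rogers, J. W. Pitman, \emph{Markov functions}, Ann. Probab. 9 (1981).

\bibitem[Ro]{Ro} M. R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. 192 (1998).

\bibitem[RV]{RV} M. R\"osler, M. Voit, \emph{Markov processes related with Dunkl operators}, Adv. in Appl. Math. 21 (1998).

\bibitem[Sh]{Sh} S. Sheffield, \emph{Exploration trees and conformal loop ensembles}, Duke Math. J. 147 (2009).

\bibitem[SV]{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem[Su]{Su} Y. Sun, \emph{Laguerre and Jacobi analogues of the Warren process}, arXiv:1610.01635.

\bibitem[TW]{TW} L. M. Taylor, R. J. Williams, \emph{Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant}, Probab. Theory Related Fields 96 (1993).

\bibitem[VW]{VW} S. R. S. Varadhan, R. J. Williams, \emph{Brownian motion in a wedge with oblique reflection}, Comm. Pure Appl. Math. 38 (1985).

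\bibitem[Wa]{Wa} J. Warren, \emph{Dyson's Brownian motions, intertwining and interlacing}, Electron. J. Probab. 12 (2007).

\end{thebibliography}

\end{document}
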